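\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{\textup{\texttt{#1}}}
\newcommand{\pDTM}{\textup{\textsc{Decremental Tree Minima}}}
\newcommand{\Time}{\mathbb{T}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\nil}{\bot}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Universally Optimal\\Decremental Tree Minima by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berendsohn [2026] showed that the minimum of every tree in a vertex-weighted forest can be maintained under edge deletions in \emph{universally optimal} time, that is, optimally for each initial forest and each number of operations. The proof combines chain compression, dynamic forests and splay trees, and it analyzes short operation sequences separately.

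We give a short proof of the same theorem. We list the nodes in a suitable preorder, bisect the list recursively, and store each component as a pruned copy of the bisection tree. An edge deletion is a four-step recursion without rebalancing. Its analysis rests on the fact that a set of size $s$ can be divided fewer than $s$ times. The matching lower bound only counts permutations of nodes of equal height. Both arguments cover all sequence lengths at once.
\end{abstract}

\section{Introduction}

The subject of this paper is the \pDTM{} (DTM) problem. Its input is a forest whose nodes have distinct \emph{priorities}, which can only be compared. Edges are deleted one at a time. In between, a query $\alg{tree-min}(v)$ asks for the node of least priority in the current component of $v$.

The cost of this task depends on the shape of the forest. With $n$ nodes and $\Theta(n)$ operations, linear time suffices on a path, while on a star the problem is as hard as sorting. Berendsohn~\cite{Ber26} found one data structure that is optimal for all shapes. We prove this result again, with a simpler data structure and a simpler analysis.

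\paragraph{Universal optimality for data structures.}
We use the definition from~\cite{Ber26}. For a data structure $D$, a forest $G$ and a number $m$, let $\Time(D,G,m)$ be the largest total time, including preprocessing, that $D$ spends on $G$ over all priority assignments and all valid sequences of $m$ operations. The operations arrive online, and $m$ is not announced. We call $D$ \emph{universally optimal} if there is a constant $c$ such that $\Time(D,G,m) \le c \cdot \Time(D',G,m)$ for all $G$, all $m$ and all data structures $D'$. In particular, $D'$ may be tailored to $G$ and $m$.

\begin{theorem}[Berendsohn~\cite{Ber26}]\label{thm:main}
	The \pDTM{} problem admits a universally optimal data structure.
\end{theorem}

\paragraph{The optimal running time.}
Let $T$ be a rooted tree with $n$ nodes. The \emph{height} of a node is the number of nodes on a longest downward path that starts there, so leaves have height~$1$. Let $h_1 \le h_2 \le \dots \le h_n$ be the heights of all nodes, and define
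\[
	B_m(T) = \sum_{t=1}^{\min(m,n)} \log \frac{n}{h_t}.
\]
We show that the optimal time for $m \ge 1$ operations on $T$ is $\Theta(m + n + B_m(T))$. For example, a path rooted at one end has $h_t = t$ and $B_m(T) = \fO(n)$. A star rooted at its center has $B_m(T) = m \log n$ for $m < n$.

\subsection{Techniques}

\paragraph{The earlier proof.}
The data structure of~\cite{Ber26} contracts chains into super-nodes and maintains the contracted forest under edge deletions and node splits. Inner super-nodes are handled by a dynamic forest~\cite{ST83}, and leaf super-nodes by splay trees~\cite{ST85}. A second dynamic forest finds the places where the splay trees must be split. The upper bound uses the access lemma for splay trees, and the lower bound uses the hook-length formula. Both bounds are then refined for short sequences.

Our proof needs none of these tools. It shares with~\cite{Ber26} two classical subroutines, range minimum queries and decremental root finding. These are the only results that we use without proof.

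\paragraph{Lower bound.}
As in~\cite{Ber26}, we make the data structure sort by deleting minimum leaves. We only use priorities that increase with height. Nodes of equal height can then appear in any order, which gives a product of factorials. The inequality $s! \ge x^s e^{-x}$ turns this product into $B_m(T)$.

\paragraph{Bisection.}
Number the nodes in preorder, always visiting a highest child first. Halve the range of numbers recursively, and stop at ranges that form a downward path. Each component remembers its minimum in the ranges that it meets. A deletion only has to update a range if both new components meet it. This happens to at most two ranges of each depth per deletion, and it happens to a range of size $s$ fewer than $s$ times in total. Taking the better of these two bounds at each depth gives $\fO(m + B_m(T))$.

\subsection{Conclusions}

A fixed decomposition is enough for universal optimality in DTM; no self-adjusting structure is needed. The optimal time depends, up to a constant factor, only on $m$ and the multiset of node heights. In~\cite{Ber26} it is expressed as $\Theta(m+n+H_m(T))$ for an entropy $H_m(T)$ defined by maximizing over node subsets. The two expressions must therefore agree up to a constant factor, but we do not use this.

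\paragraph{Organization of this paper.}
Section~\ref{sec:prelims} fixes the model and states the two subroutines. Section~\ref{sec:lb} proves the lower bound, and Section~\ref{sec:ds} gives the data structure for a single tree. Section~\ref{sec:forests} deduces Theorem~\ref{thm:main} for arbitrary forests.

\subsection{Related work}

\paragraph{Universal optimality.}
The notion used in~\cite{Ber26} extends the one that Haeupler et al.~\cite{HHRTT24} studied for Dijkstra's algorithm. Berendsohn and Soko{\l}owski~\cite{BS26} later obtained a universally optimal structure for decremental tree \emph{sums} with weight updates in the group model, using cluster decompositions and precomputation. We know of no proof of Theorem~\ref{thm:main} other than the original one.

\paragraph{Sorting and linear extensions.}
The reduction from sorting to DTM, and the idea of handling paths by range minimum queries, come from~\cite{Ber26}. Counting linear extensions by permuting antichains is standard, as is relating their number to chain decompositions; see~\cite{CFJJM10,BP20,HHIRTT25}. Bisection is known to yield entropy bounds for merging sorted runs~\cite{MW18,JX26}. Closest to our Lemma~\ref{lem:volume} is the analysis of Jin and Xu~\cite{JX26}, who also use that only two ranges of each depth can cross the ends of a run.

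\paragraph{Trees as sequences.}
Storing components in traversal order is the idea behind Euler tour trees~\cite{HK99}. The decomposition into long paths is familiar from level ancestor queries~\cite{BF04}. Splitting sets that are stored as compressed tries over a fixed universe is folklore; see Karczmarz~\cite{Kar16}. Our contribution is to combine these ideas so that the direct count in Lemma~\ref{lem:divisions} gives the optimal bound.

\section{Preliminaries}\label{sec:prelims}

Logarithms are binary, and $[a,b]$ denotes the set $\{a, a+1, \dots, b\}$.

\paragraph{Rooted forests.}
We root each tree of the input arbitrarily. An edge deletion can then be written as $\alg{cut}(v)$, which removes the edge between $v$ and its parent. Heights, descendants and downward paths always refer to the \emph{initial} forest, and a node counts as its own descendant. A \emph{component} is the node set of a tree of the \emph{current} forest.

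\paragraph{Machine model.}
As in~\cite{Ber26}, data structures are deterministic and run on a word RAM with logarithmic word size. They access priorities only through comparisons. Each operation and each comparison takes at least one unit of time. The initial forest is given by adjacency lists.

\paragraph{Range minima and roots.}
We use the following two results.

\begin{lemma}[\cite{BF00}]\label{lem:rmq}
	A sequence of $n$ priorities can be preprocessed in $\fO(n)$ time so that, given $a \le b$, the position of the least priority in $[a,b]$ can be found in $\fO(1)$ time.
\end{lemma}

\begin{lemma}[\cite{ASS97}; see also~\cite{AHR98,DLW14}]\label{lem:roots}
	Let $\alg{root}(v)$ return the root of the component of $v$. Starting from a rooted tree with $n$ nodes, any online sequence of $m$ operations \alg{cut} and \alg{root} can be executed in $\fO(m+n)$ total time and $\fO(n)$ space.
\end{lemma}

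\section{A lower bound via level orders}\label{sec:lb}

A \emph{level order} of a rooted tree lists its nodes by non-decreasing height. We first show that level orders have many different prefixes.

\begin{lemma}\label{lem:prefixes}
	Let $T$ be a rooted tree with $n$ nodes, and let $1 \le k \le n$. The number $M$ of distinct length-$k$ prefixes of level orders of $T$ satisfies $\log M \ge \frac12 B_k(T) - 3n$.
\end{lemma}
\begin{proof}
	Fix a level order, and let $s_h$ of its first $k$ nodes have height $h$. Permuting nodes of equal height within this prefix shows that $M \ge \prod_{h=1}^n s_h!$. For all $x > 0$ and integers $s \ge 0$ we have $e^x \ge x^s/s!$, that is, $\log s! \ge s \log x - x \log e$. We apply this to $s_h$ with $x = \sqrt{n/h}$ and get
	\[
		\log M \ge \frac12 \sum_{h=1}^n s_h \log \frac nh - \log e \cdot \sum_{h=1}^n \sqrt{\frac nh}.
	\]
	The first sum equals $B_k(T)$. The second is at most $2n$, and $2 \log e < 3$.
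\end{proof}

We state the lower bound for forests right away. For a single tree, take $q = 1$.

\begin{theorem}\label{thm:lb}
	Let $T^1, \dots, T^q$ be distinct trees of a forest $G$, rooted arbitrarily, with $n_1, \dots, n_q$ nodes. Let $m_1, \dots, m_q$ be positive integers with sum $m$. Then every DTM data structure $D$ satisfies
	\[
		\sum_{i=1}^q \bigl( m_i + n_i + B_{m_i}(T^i) \bigr) \le 31 \cdot \Time(D,G,m).
	\]
\end{theorem}
\begin{proof}
	Let $\tau = \Time(D,G,m)$, so $\tau \ge m \ge q$. Shorter sequences can be padded with queries, so $D$ makes at most $\tau$ comparisons on every sequence of at most $m$ operations. Let $r_i$ be the root of $T^i$.

	First, call $\alg{tree-min}(r_i)$ once for each $i$. Every node of these trees, other than the $q$ answers, must be the larger element in some comparison. Otherwise we could move it to the front of the priority order without changing any comparison, and one answer would become wrong. Hence $\sum_i n_i \le \tau + q \le 2\tau$.

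	Second, let $k_i = \min(\lceil m_i/2 \rceil, n_i)$, and consider priorities that induce a level order on each $T^i$. For each $i$ in turn, do the following $k_i$ times: call $x \gets \alg{tree-min}(r_i)$ and, except in the last round, call $\alg{cut}(x)$. This takes $2k_i - 1 \le m_i$ operations. In a level order, each node comes after its proper descendants, and the root comes last. So each cut is valid and removes only $x$ from the component of $r_i$. The answers are therefore the first $k_i$ nodes of the level order of $T^i$.

	Together with $D$, this procedure is a deterministic algorithm that makes at most $\tau$ comparisons, so it has at most $2^\tau$ different outputs. The $q$ level orders can be chosen independently, and Lemma~\ref{lem:prefixes} gives
	\[
		\tau \ge \sum_{i=1}^q \bigl( \tfrac12 B_{k_i}(T^i) - 3 n_i \bigr).
	\]
	The terms of $B_{m_i}(T^i)$ are non-negative and non-increasing, and there are at most $2k_i$ of them. Thus $B_{m_i}(T^i) \le 2 B_{k_i}(T^i)$, which yields $\sum_i B_{m_i}(T^i) \le 4\tau + 12 \sum_i n_i \le 28 \tau$. Adding $m \le \tau$ and $\sum_i n_i \le 2\tau$ completes the proof.
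\end{proof}

\section{Matching the lower bound by bisection}\label{sec:ds}

Throughout this section, the initial forest is a single rooted tree $T$ with $n$ nodes. We prove:

\begin{theorem}\label{thm:ub}
	There is a DTM data structure that is initialized with $T$ and executes any $m$ operations in $\fO(m + n + B_m(T))$ total time.
\end{theorem}

\subsection{Long paths and blocks}

For each non-leaf node, choose a child of maximum height as its \emph{first child}. The edges to first children partition the nodes into downward paths, called \emph{long paths}. Number the nodes from $1$ to $n$ in a preorder that visits first children first, and identify each node with its number. Then:
\begin{itemize}
	\item The descendants of a node $v$ form an interval $I_v$ that starts at $v$.
	\item Each long path $P$ is an interval, numbered from top to bottom. Its nodes have heights $|P|, |P|-1, \dots, 1$.
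\end{itemize}
If $C$ is the component of $v$, then $\alg{cut}(v)$ replaces $C$ by $C \setminus I_v$ and $C \cap I_v$.

\begin{definition}
	The interval $[1,n]$ is the \emph{block} of depth $0$. A block is \emph{plain} if it is contained in a long path, and \emph{mixed} otherwise. A mixed block $[a,b]$ of depth $d$ has two \emph{halves} $[a,c]$ and $[c+1,b]$, where $c = \lfloor (a+b)/2 \rfloor$. These are blocks of depth $d+1$. Plain blocks are not subdivided.
\end{definition}

There are fewer than $2n$ blocks. Those of depth $d$ are pairwise disjoint and have size at most $\lceil n/2^d \rceil$. A mixed block has at least two nodes, so if its depth is $d$, then $n/2^d > 1$ and its size is at most $2n/2^d$. We use the next fact twice.

\begin{observation}\label{obs:two}
	Let $I$ be an interval. A block that meets $I$ and is not contained in $I$ contains an endpoint of $I$. Hence there are at most two such blocks of each depth.
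\end{observation}

Let $N_d$ be the number of nodes of height at most $2n/2^d$.

\begin{lemma}\label{lem:volume}
	The mixed blocks of depth $d$ have total size at most $2N_d$.
\end{lemma}
\begin{proof}
	Let $P$ be a long path. No mixed block is contained in $P$, so by Observation~\ref{obs:two}, at most two mixed blocks of depth $d$ meet $P$. Each of them contains at most $\min(|P|, \lfloor 2n/2^d \rfloor)$ nodes of $P$. This is exactly the number of nodes of $P$ that have height at most $2n/2^d$. Now sum over all $P$.
\end{proof}

\subsection{Counting divisions}

We say that a cut \emph{divides} a block $J$ if both components that it creates meet $J$. The following lemma is the core of the proof.

\begin{lemma}\label{lem:divisions}
	Any sequence of $k$ cuts causes at most $4k + 2B_k(T)$ divisions of mixed blocks.
\end{lemma}
\begin{proof}
	We bound the number of divisions of mixed blocks of depth $d$ in two ways. A block divided by $\alg{cut}(v)$ meets $I_v$ and is not contained in $I_v$. So there are at most $2k$ divisions, by Observation~\ref{obs:two}. Further, each division of a block $J$ increases the number of components that meet $J$. This number never decreases and never exceeds $|J|$. So there are at most $2N_d$ divisions, by Lemma~\ref{lem:volume}.

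	Since $k < n$, the number $\min(k, N_d)$ counts the indices $t \le k$ with $h_t \le 2n/2^d$. For a fixed $t$, this inequality holds for at most $2 + \log(n/h_t)$ depths $d \ge 0$. Thus the total number of divisions is at most
	\[
		2 \sum_{d \ge 0} \min(k, N_d) \le 2 \sum_{t=1}^k \Bigl( 2 + \log \frac{n}{h_t} \Bigr) = 4k + 2B_k(T). \qedhere
	\]
\end{proof}

\subsection{Maintaining summaries}

It remains to execute a cut in time proportional to one plus the number of mixed blocks that it divides.

A \emph{record} represents a non-empty set of nodes. It stores the smallest number $\lo$ in the set, the largest number $\hi$, and the node of least priority. The empty set is represented by $\nil$. We create records in two ways, each in constant time:
\begin{itemize}
	\item $\alg{leaf}(a,b)$ returns a childless record for $[a,b]$. It finds the node of least priority by Lemma~\ref{lem:rmq}, applied to the priorities in preorder.
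	\item $\alg{join}(R_1,R_2)$ returns the other argument if one argument is $\nil$. Otherwise, it returns a new record with children $R_1, R_2$ that represents the union of their sets.
\end{itemize}

A component is connected, so it meets a plain block in an interval or not at all. This justifies the following definition.

\begin{definition}\label{def:summary}
	The \emph{summary} of a component $C$ in a block $J$ is
	\[
		S(C,J) = \begin{cases}
			\nil & \text{if } C \cap J = \emptyset, \\
			\alg{leaf}(a,b) & \text{if $J$ is plain and } C \cap J = [a,b] \ne \emptyset, \\
			\alg{join}(S(C,J_1), S(C,J_2)) & \text{if $J$ is mixed with halves $J_1, J_2$ and $C \cap J \ne \emptyset$.}
		\end{cases}
	\]
	We write $S(C)$ for $S(C,[1,n])$.
\end{definition}

A summary $S(C,J)$ is a binary tree of records, which we access through its top record. It depends only on $J$ and $C \cap J$, and its top record represents $C \cap J$. Each record of $S(C)$ that has children is created at a mixed block $J$ and represents $C \cap J$. We say that it \emph{belongs to} $J$. At most one record of $S(C)$ belongs to each block.

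\paragraph{Splitting a summary.}
The procedure $\alg{split}(R,v)$ receives a record $R$ with fields $\lo$ and $\hi$. It returns the parts outside and inside of $I_v$:
\begin{enumerate}
	\item If $[\lo,\hi] \cap I_v = \emptyset$, return $(R, \nil)$.
	\item If $[\lo,\hi] \subseteq I_v$, return $(\nil, R)$.
	\item If $R$ is childless, return $(\alg{leaf}(\lo, v-1),\, \alg{leaf}(v, \hi))$.
	\item Let $(R_i', R_i'') \gets \alg{split}(R_i, v)$ for both children $R_1, R_2$ of $R$.\\
	Return $(\alg{join}(R_1', R_2'),\, \alg{join}(R_1'', R_2''))$.
\end{enumerate}

\begin{lemma}\label{lem:split}
	Suppose that $\alg{cut}(v)$ replaces $C$ by $C' = C \setminus I_v$ and $C'' = C \cap I_v$, and that it divides $\delta$ mixed blocks. Then $\alg{split}(S(C),v)$ returns $(S(C'), S(C''))$ in $\fO(1+\delta)$ time.
\end{lemma}
\begin{proof}
	We show that $\alg{split}(S(C,J),v)$ returns $(S(C',J), S(C'',J))$ for every block $J$ that meets $C$, by induction on $|J|$. If step~1 or~2 applies, then $C \cap J$ lies entirely in $C'$ or entirely in $C''$, and the result is correct. Otherwise, there are three cases.
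	\begin{itemize}
		\item $J$ is plain. Then $C \cap J = [\lo,\hi]$ is a downward path that meets $I_v$ and is not contained in it. As $I_v$ is closed under taking descendants, $\hi \in I_v$ and $\lo \notin I_v$. Hence $\lo < v \le \hi$ and $C'' \cap J = [v,\hi]$, so step~3 is correct.
		\item $J$ is mixed and $C$ meets only one half. Then $C$, $C'$ and $C''$ have the same summaries in $J$ as in that half, and induction applies.
		\item $J$ is mixed and $C$ meets both halves. Then step~4 is correct by induction and Definition~\ref{def:summary}.
	\end{itemize}

	For the running time, consider a call that reaches step~4 with a record that belongs to~$J$. Note that $\lo, \hi \in C \cap J$. Since step~2 did not apply, one of these two nodes is outside $I_v$, so $C'$ meets $J$. Since step~1 did not apply, either $\lo \in I_v$ or $\lo < v \le \hi$. So $\lo$ or $v$ lies in $C'' \cap J$, and the cut divides $J$. Each record is visited at most once, so at most $\delta$ calls reach step~4. Hence there are at most $1 + 2\delta$ calls, and each does constant work.
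\end{proof}

\subsection{Finishing the data structure}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
	For each component $C$, we keep a pointer to $S(C)$ at the root of $C$. To initialize, we compute the heights, the numbering, the intervals $I_v$ and the long path of each node, and we set up the structures of Lemmas~\ref{lem:rmq} and~\ref{lem:roots}. We then build $S([1,n])$ by following Definition~\ref{def:summary}. A block is plain exactly if its endpoints lie on the same long path, so this takes constant time per block. The whole initialization takes $\fO(n)$ time.

	Both operations start with $r \gets \alg{root}(v)$. Let $R$ be the summary kept at $r$. For $\alg{tree-min}(v)$, we return the node of least priority stored in $R$. For $\alg{cut}(v)$, we call $\alg{split}(R,v)$, keep the first result at $r$ and the second at $v$, and pass the cut on to the structure of Lemma~\ref{lem:roots}. This is correct by Lemma~\ref{lem:split}.

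	If there are $k \le m$ cuts, then by Lemmas~\ref{lem:divisions} and~\ref{lem:split}, all calls to \alg{split} take $\fO(k + B_k(T))$ time, and $B_k(T) \le B_m(T)$. Everything else takes $\fO(m+n)$ time.
\end{proof}

\paragraph{Remark.}
The data structure needs only $\fO(n)$ space if $R$ is released in steps~3 and~4. Indeed, the childless records of all summaries represent disjoint non-empty sets, and every other record has two children.

\section{Universal optimality for forests}\label{sec:forests}

A short operation sequence may leave most trees of a forest untouched, so we initialize each tree only when it is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Our data structure $D$ does no work in advance. When an operation first refers to a node of some tree of $G$, we traverse that tree, root it, and build the structure of Theorem~\ref{thm:ub} for it. We also label each of its nodes with its number and a pointer to that structure, so that later operations are forwarded in constant time.\footnote{Unlabeled nodes can be recognized without clearing memory first; see~\cite[Exercise~2.12]{AHU74}.}

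	Consider any priorities and any sequence of $m$ operations. Let $T^1, \dots, T^q$ be the trees that the sequence touches, where $T^i$ has $n_i$ nodes and receives $m_i \ge 1$ operations. By Theorem~\ref{thm:ub}, the total time of $D$ is
	\[
		\fO\Bigl( \sum_{i=1}^q \bigl( m_i + n_i + B_{m_i}(T^i) \bigr) \Bigr).
	\]
	By Theorem~\ref{thm:lb}, this is $\fO(\Time(D',G,m))$ for every data structure $D'$, with an absolute constant.
\end{proof}

\end{document}
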